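\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\textup{Ind}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\textup{C}\ell}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}
\title{Higher rho invariants, domain walls and the delocalized
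Atiyah--Patodi--Singer index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Piazza--Schick and Xie--Yu which
identifies the $K$-theoretic boundary of the higher index of a spin manifold
with the higher rho invariant of its positive scalar curvature boundary. The
proof consists of one explicit homotopy, obtained by adding a step function to
the Dirac operator. It covers all dimensions, real and complex $K$-theory, and
all proper cocompact actions. It uses no Mayer--Vietoris sequence and no product
formula for rho invariants.
\end{abstract}

\section{Introduction}

In the Atiyah--Patodi--Singer theorem, the index of a Dirac operator on a
manifold with boundary differs from a local expression by a spectral invariant
of the boundary. Higher index theory has a counterpart of this statement. There
the local expressions are the classes coming from $K$-homology, and the spectral
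invariant is the higher rho invariant of Higson and Roe \cite{HR10}. This
counterpart is known as the delocalized Atiyah--Patodi--Singer index theorem. It
shows that the higher rho invariant is a bordism invariant of positive scalar
curvature metrics, and it is the main step in mapping the exact sequence of Stolz
to that of Higson and Roe.

We consider the theorem in the form given by Xie and Yu \cite[Theorem 4.1]{XY}.
Throughout the paper, $M$ is a complete spin manifold of dimension $m$ with
boundary $N=\partial M$, and we assume the following.
\begin{enumerate}[(i)]
\item Near $N$ the metric is a product $dr^2+h$, and $h$ has positive scalar
curvature.
\item A discrete group $\Gamma$ acts on $M$ properly and cocompactly, by
isometries preserving the spin structure. The action need not be free.
\end{enumerate}
These data determine a higher index $\ind(D_M)\in K_m(C^*(M)^\Gamma)$ and a
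higher rho invariant $\rho(D_N,h)\in K_{m-1}(C^*_{L,0}(N)^\Gamma)$. Write
$\iota\colon N\to M$ for the inclusion, and $\partial$ for the boundary map of
the extension
\[
0\to C^*_{L,0}(M)^\Gamma\to C^*_L(M)^\Gamma\xrightarrow{\ \ev\ }C^*(M)^\Gamma\to0,
\]
where $C^*_L(M)^\Gamma$ is Yu's localization algebra \cite{Yu}.

\begin{thma}
In every dimension, and in both real and complex $K$-theory,
\[
\partial(\ind(D_M))=\iota_*(\rho(D_N,h))\quad\text{in }K_{m-1}(C^*_{L,0}(M)^\Gamma).
\]
\end{thma}

Piazza and Schick \cite{PS} proved this for even $m$ and free actions, by a
reduction to the cylinder followed by explicit computations there. Xie and Yu
\cite{XY} obtained the general case from index representatives with controlled
propagation, a Mayer--Vietoris sequence and a Kasparov product. Zenobi
\cite{Zen} deduced the odd dimensional case from the even dimensional one by
taking products with a circle. The simplest earlier proof that we know is that of
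Zeidler \cite{Zei}. He introduces partial secondary invariants and proves a
product formula for them. He combines it with Mayer--Vietoris sequences to get a
secondary partitioned manifold index theorem, from which he derives a refinement
of Theorem A for free actions. Other refinements are due to Bunke \cite{Bu}, in
coarse homotopy theory, and to Lyko \cite{Ly}, in even dimensions by way of
boundary value problems. We do not treat these refinements.

Our proof needs none of these intermediate results. Attach a half-infinite
cylinder to $M$, with coordinate $r$, and let $D$ be the Clifford linear Dirac
operator. The last Clifford generator provides an involution $\eps$ which
anticommutes with $D$. For a large number $R$, consider
\[
T_{\lambda,t}=t^{-1}D+f_\lambda\eps,\qquad
f_\lambda=\begin{cases}\lambda&\text{where }r<R,\\-1&\text{where }r\ge R,\end{cases}
\]
with $(\lambda,t)$ in the half-strip $[-1,1]\times[1,\infty)$. In $K$-theory only
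the part of the spectrum near zero matters. On the edge $\lambda=-1$ there is no
such spectrum. On the edge $t=1$, positive scalar curvature keeps this part of
the operator away from the jump at $r=R$, and we see $D+\lambda\eps$, the
suspension of the index. On the edge $\lambda=1$ it concentrates at the jump, and
we see $t^{-1}D_N$, the rho invariant. The family extends over the half-strip, so
the two contributions cancel. This is Theorem A.

The ingredients have well-known sources. Deforming by a potential on a
cylindrical end is the idea of the proofs of the cobordism invariance of the
index by Higson \cite{Hi} and Braverman \cite{Br}; our argument may be read as a
secondary version of the latter. Dirac operators with a step function as mass are
called domain wall operators, and the zero mode at the wall is due to Jackiw and
Rebbi \cite{JR}. Fukaya, Furuta, Matsuo, Onogi, Yamaguchi and Yamashita
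\cite{FFMOYY} used such operators to express the numerical
Atiyah--Patodi--Singer index. The description of the index and the rho invariant
by functional calculus near zero is taken from Zeidler \cite{Zei}. Our
contribution is to vary the mass together with the localization parameter $t$,
which produces the homotopy that Theorem A requires.

Section \ref{sec:pre} fixes notation and lists the standard facts that we use.
Section \ref{sec:mass} contains three lemmas on the operators $T_{\lambda,t}$,
and Section \ref{sec:main} deduces the theorem. In Section \ref{sec:comp} we
check that our definitions of the two invariants agree with those of \cite{XY}.

\section{Preliminaries}\label{sec:pre}

All Hilbert spaces and algebras are complex. In the real case they also carry a
conjugation, which homomorphisms must preserve, and $K$ stands for $KO$. We write
$\cl_n$ for the Clifford algebra on anticommuting odd generators $e_1,\dots,e_n$
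with $e_k^*=-e_k$ and $e_k^2=-1$. Then $K_n(A)=K_0(A\hot\cl_n)$.

\subsection{$K$-theory and boundary maps}

Let $\cS=C_0(-1,1)\subset C_0(\R)$, graded by even and odd functions. This
inclusion is a graded homotopy equivalence, so $\cS$ can replace $C_0(\R)$ in the
spectral picture of $K$-theory \cite{Tr,HG}, \cite[Section 2]{Zei}. We use three
general facts about graded $C^*$-algebras.

\begin{enumerate}[(K1)]
\item A graded $*$-homomorphism $\Phi\colon\cS\to B$ defines a class
$[\Phi]\in K_0(B)$, which is homotopy invariant and natural in $B$. If $\Phi$ and
$\Psi$ have orthogonal ranges, then $[\Phi+\Psi]=[\Phi]+[\Psi]$. When
$\Phi(\varphi)=\varphi(T)$ for an odd self-adjoint operator $T$, or a family of
such operators, we denote the class by $[T]$.

\item Let $B[\eps]$ be the graded tensor product of $B$ with the Clifford algebra
on one odd self-adjoint unitary $\eps$. The suspension isomorphism is given by
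\[
\Sigma\colon K_0(B)\to K_0\big(C_0((-1,1),B[\eps])\big),\qquad
\Sigma[T]=[(T+\lambda\eps)_\lambda].
\]
This is the usual formula for the Bott map. It restricts to $\cS$ because
$(x+\lambda\eps)^2=x^2+\lambda^2$, so that for $\varphi\in\cS$ the function
$\varphi(x+\lambda\eps)$ vanishes unless $|x|<1$ and $|\lambda|<1$.

\item Given an extension $0\to I\to E\xrightarrow{q}A\to0$, form the mapping cone
\[
C=\{(a,b)\in C_0((-1,1],A)\oplus E\mid a(1)=q(b)\},
\]
with the inclusions $i\colon C_0((-1,1),A)\to C$ and $j\colon I\to C$. Then $j_*$
is an isomorphism, and the boundary map $\partial\colon K_n(A)\to K_{n-1}(I)$ is
determined by
\[
j_*\partial=-i_*\Sigma.
\]
See \cite[Section 15.3]{Bl} for mapping cones, and Remark \ref{rm:sign} for the
sign convention.
\end{enumerate}

We shall also use that nearby homomorphisms are homotopic. Define $w\in\cS$ by
$w(x)=-e^{\pi ix}-1$ for $|x|<1$.

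\begin{lemma}\label{lm:close}
If $\Phi_0,\Phi_1\colon\cS\to B$ are graded $*$-homomorphisms with
$\|\Phi_0(w)-\Phi_1(w)\|<1$, then $[\Phi_0]=[\Phi_1]$.
\end{lemma}

\begin{proof}
The function $1+w$ is a homeomorphism from $(-1,1)$ onto $S^1\setminus\{1\}$.
Hence $\Phi\mapsto U=1+\Phi(w)$ identifies graded homomorphisms with the unitaries
$U\in1+B$ that are sent to $U^*$ by the grading automorphism and, in the real
case, by the conjugation. The segment from $U_0$ to $U_1$ consists of invertible
elements with these symmetries. Their unitary polar parts have the same
symmetries and give a homotopy.
\end{proof}

\subsection{Localization algebras}\label{sec:loc}

We refer to \cite{Yu,WY} for this subsection, and to \cite{Zei} for the Clifford
linear versions. Let $Z$ be a proper metric space with a proper cocompact
isometric action of $\Gamma$.\footnote{By cocompactness, all proper invariant
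metrics inducing the topology give the same algebras. When $Z$ is a manifold,
points joined by a path of bounded (resp.\ small) length are at bounded (resp.\
small) distance in any such metric, so connectedness plays no role.} By a
\emph{$Z$-module of degree $n$} we mean a graded separable Hilbert space $H$ with
a nondegenerate covariant representation of $(C_0(Z),\Gamma)$ by even operators,
and a commuting graded right action of $\cl_n$. An operator $a$ on $H$ is
\emph{locally compact} if $fa$ and $af$ are compact for all $f\in C_0(Z)$. It has
\emph{propagation} at most $s$ if $faf'=0$ whenever the supports of $f$ and $f'$
are more than $s$ apart.

\begin{definition}
\begin{enumerate}[(i)]
\item $C^*(Z;H)$ is the norm closure of the $\Gamma$-invariant, $\cl_n$-linear,
locally compact operators of finite propagation.
\item $C^*_L(Z;H)$ is the closure of the bounded uniformly continuous paths
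$[1,\infty)\to C^*(Z;H)$ whose propagation tends to $0$ as $t\to\infty$.
\item $C^*_{L,0}(Z;H)$ is the kernel of $\ev$, the evaluation at $t=1$.
\end{enumerate}
\end{definition}

Omitting local compactness in (i) and (ii), we get a unital $C^*$-algebra
$B_L(Z;H)$, which contains $C^*_L(Z;H)$ as an ideal.

The algebras in Theorem A are defined in the same way, without grading or
Clifford action, on a sufficiently large (``admissible'') module $H_0$. Every $H$
is a direct summand of $(H_0\oplus H_0)\hot\cl_n$ for some such $H_0$. Extension
by zero therefore gives a canonical map $K_0(C^*(Z;H))\to K_n(C^*(Z)^\Gamma)$,
and similarly for $C^*_L$ and $C^*_{L,0}$. These maps commute with boundary maps,
and we omit them from the notation.

Two constructions with modules will be needed. First, $\iota_*$ is defined by
conjugation with isometries covering $\iota$. In particular, let $W_t$ be a
uniformly continuous path of even isometries from an $N$-module to an $M$-module,
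intertwining the actions of $\Gamma$, $\cl_n$ and $C_0(M)$. Then
$(a_t)\mapsto(W_ta_tW_t^*)$ induces $\iota_*$.

Second, let $H$ have degree $n\ge1$ and grading operator $\gamma$. Forgetting
$e_n$ gives a module $H'$ of degree $n-1$, and
\begin{equation}\label{eq:eps}
\eps u=\gamma(ue_n)
\end{equation}
is an odd, $\cl_{n-1}$-linear, self-adjoint unitary on $H'$. It anticommutes with
the action of $e_n$, and it commutes in the graded sense with every
$\cl_n$-linear operator. Splitting an operator into the parts that commute and
anticommute with $e_n$, we find
\[
C^*(Z;H')=C^*(Z;H)\oplus C^*(Z;H)\,\eps=C^*(Z;H)[\eps].
\]
This is how $\Sigma$ lowers the degree from $n$ to $n-1$ in (K3).

\subsection{Dirac operators and the higher rho invariant}

On a complete $n$-dimensional spin manifold without boundary, let $D$ be the
$\cl_n$-linear Dirac operator on $\fS=P_{\textup{Spin}}\times_{\textup{Spin}_n}\cl_n$.
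Clifford multiplication $c$ acts on the left and $\cl_n$ acts on the right. The
following facts are standard \cite[Chapter II]{LM}, \cite[Chapter 10]{HR}.
\begin{enumerate}[(D1)]
\item $D$ is essentially self-adjoint on $C_c^\infty$, and $[D,f]=c(df)$ for
smooth functions $f$.
\item For $\varphi\in C_0(\R)$, the operator $\varphi(t^{-1}D)$ is locally compact
and depends uniformly continuously on $t\ge1$. If a bounded continuous function
$\varphi$ has Fourier transform supported in $[-s,s]$, then $\varphi(t^{-1}D)$
has propagation at most $s/t$.
\item $D^2=\nabla^*\nabla+\kappa/4$, where $\kappa$ is the scalar curvature.
\end{enumerate}

Since $N/\Gamma$ is compact, we can multiply the metric of $M$ by a constant so
that $\kappa\ge4$ on $N$. This changes neither invariant (see Section
\ref{sec:comp}), and we assume it from now on. Then $D_N^2\ge1$ on
$H_N=L^2(N,\fS)$. For $\varphi\in\cS$, the path $\varphi(t^{-1}D_N)$ lies in
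$C^*_L(N;H_N)$ by (D2), and it vanishes at $t=1$.

\begin{definition}\label{def:rho}
The higher rho invariant is
$\rho(D_N,h)=[(t^{-1}D_N)_t]\in K_0(C^*_{L,0}(N;H_N))$.
\end{definition}

\section{Domain walls on manifolds with a cylindrical end}\label{sec:mass}

In this section, we define the index class and study the family $T_{\lambda,t}$.
Put
\[
X=M\cup_N([0,\infty)\times N),\qquad Y=\R\times N.
\]
Let $r$ be the coordinate along the cylinders, extended by $0$ over $M\subset X$.
We identify the regions $r>0$ of $X$ and $Y$. The spin structure of $N$ is the
one for which the outward normal $\partial_r$ is the last vector of a frame.
Thus
\begin{equation}\label{eq:split}
L^2(Y,\fS)=L^2(\R)\otimes(H_N\oplus H_Ne_m),\qquad
D_Y=c(e_m)\partial_r+D',
\end{equation}
where $D'=D_N\oplus D_N$.

Let $p\colon X\to M$ be the retraction which collapses the cylinder onto $N$. We
regard $H=L^2(X,\fS)$ as an \emph{$M$-module} of degree $m$, on which
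$f\in C_0(M)$ acts by $f\circ p$. With $H'$ and $\eps$ as in \eqref{eq:eps}, we
abbreviate
\[
A=C^*(M;H'),\quad A_L=C^*_L(M;H'),\quad A_{L,0}=C^*_{L,0}(M;H'),\quad
B_L=B_L(M;H').
\]
The map $p$ does not increase lengths, and it is proper on each set $\{r\le s\}$.
So (D2) shows that, for $\varphi\in C_0(\R)$ and any bounded Borel function $k$
of $r$,
\begin{equation}\label{eq:member}
k,\ \eps,\ \varphi(t^{-1}D_X)\in B_L,\qquad
k\,\varphi(t^{-1}D_X)\in A_L\ \text{ if $k=0$ for large $r$}.
\end{equation}

Now let $R>0$ and $(\lambda,t)\in[-1,1]\times[1,\infty)$. Let $f_\lambda$ be
equal to $\lambda$ where $r<R$, and to $-1$ where $r\ge R$. For $Z=X$ or $Y$,
define
\[
D^Z_{\lambda,t}=t^{-1}D_Z+\lambda\eps,\qquad
T^Z_{\lambda,t}=t^{-1}D_Z+f_\lambda\eps.
\]
These operators are odd, $\Gamma$-invariant and $\cl_{m-1}$-linear, and in the
real case they commute with the conjugation. Being bounded perturbations of
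$t^{-1}D_Z$, they are self-adjoint on its domain. Since $\eps$ anticommutes with
$D_Z$, we have $(D^Z_{\lambda,t})^2\ge\lambda^2$, and hence
\begin{equation}\label{eq:gap}
\varphi(D^Z_{\pm1,t})=0\qquad\text{for }\varphi\in\cS.
\end{equation}

\begin{lemma}\label{lm:family}
For $\varphi\in\cS$, the family $\varphi(T^X_{\lambda,t})$ is an element of
$C_0((-1,1],A_L)$.
\end{lemma}

\begin{proof}
Let $z=\pm2i$ and $G=(t^{-1}D_X-z)^{-1}$. The series
\[
(T^X_{\lambda,t}-z)^{-1}=\sum_{n\ge0}G\,(-\eps f_\lambda G)^n
\]
converges in $C([-1,1],B_L)$, because $\|\eps f_\lambda G\|\le1/2$. Modulo $A_L$
it is independent of $\lambda$, because $(f_\lambda-f_{-1})G\in A_L$ by
\eqref{eq:member}. The two functions $(x-z)^{-1}$ generate $C_0(\R)$, so
$\varphi(T^X_{\lambda,t})$ also lies in $C([-1,1],B_L)$ and is independent of
$\lambda$ modulo $A_L$. At $\lambda=-1$ it equals $\varphi(D^X_{-1,t})=0$.
\end{proof}

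\subsection{The cylinder}

On $Y$ we can compute exactly. The function $g_t(r)=\sqrt t\,e^{-t|r-R|}$ is a
unit vector in $L^2(\R)$. Define an isometry $V_t\colon H_N\to L^2(Y,\fS)$ by
$V_tu=g_t\otimes(u\oplus0)$.

\begin{lemma}\label{lm:cyl}
For $\varphi\in\cS$ we have
\begin{enumerate}[\upshape(i)]
\item $\varphi(D^Y_{\lambda,1})=\varphi(T^Y_{\lambda,1})=0$ for all $\lambda$;
\item $\varphi(T^Y_{1,t})=V_t\,\varphi(t^{-1}D_N)\,V_t^*$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a bounded real function of $r$, and put
$Q=t^{-1}c(e_m)\partial_r+f\eps$. The operator $D'$ commutes with $\partial_r$
and $f$, and anticommutes with $c(e_m)$ and $\eps$. Therefore
\begin{equation}\label{eq:pyth}
\|(t^{-1}D_Y+f\eps)u\|^2=t^{-2}\|D'u\|^2+\|Qu\|^2,
\end{equation}
first for $u\in C_c^\infty$ and then on the domain of $D_Y$. For $t=1$ the right
side is at least $\|u\|^2$. This proves (i).

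For (ii), take $f=f_1=-\sgn(r-R)$. For $x\in\cl_{m-1}$ we have
$e_m\gamma(x)=xe_m$. It follows that $c(e_m)\eps$ is $+1$ on $H_N$ and $-1$ on
$H_Ne_m$. In the decomposition \eqref{eq:split}, this gives
\[
Q=c(e_m)\begin{pmatrix}a&0\\0&-a^*\end{pmatrix},\qquad
a=t^{-1}\partial_r+\sgn(r-R).
\]
The operator $a$ on $L^2(\R)$ has domain $H^1(\R)$, and its kernel is spanned by
$g_t$. Integration by parts gives
\[
\|a^*v\|^2=t^{-2}\|v'\|^2+\|v\|^2+2t^{-1}|v(R)|^2\ge\|v\|^2.
\]
So $a^*$ has closed range, equal to $g_t^\perp$. If $y=a^*v$ lies in $H^1(\R)$,
then $\|y\|^2=\langle ay,v\rangle\le\|ay\|\,\|y\|$. Hence $\|Qu\|\ge\|u\|$
whenever $u$ is orthogonal to the range of $V_t$.

Since $ag_t=0$, we have $T^Y_{1,t}V_t=V_t\,t^{-1}D_N$ on the domain of $D_N$.
Both operators are self-adjoint, so $V_t$ intertwines their functional calculi
and its range reduces $T^Y_{1,t}$. On the orthogonal complement,
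\eqref{eq:pyth} gives $|T^Y_{1,t}|\ge1$, so $\varphi(T^Y_{1,t})$ vanishes there.
\end{proof}

\subsection{Excision and the index class}

For operators depending on $R$, $\lambda$ and $t$, we write $P\approx P'$ if
$\|P-P'\|\to0$ as $R\to\infty$, uniformly in $(\lambda,t)$. Fix a smooth function
$b\colon\R\to[0,1]$ which is $0$ on $(-\infty,\frac14]$ and $1$ on
$[\frac12,\infty)$, and put $\beta=b(r/R)$. Multiplication by $\beta$ defines an
operator $J\colon L^2(Y,\fS)\to H$ with $JJ^*=\beta^2$.

\begin{lemma}\label{lm:exc}
For each $\varphi\in C_0(\R)$ we have
\begin{enumerate}[\upshape(i)]
\item $\varphi(D^X_{\lambda,t})J\approx J\varphi(D^Y_{\lambda,t})$ and
$\varphi(T^X_{\lambda,t})J\approx J\varphi(T^Y_{\lambda,t})$;
\item $\varphi(T^X_{\lambda,t})-\varphi(D^X_{\lambda,t})\approx
J\big(\varphi(T^Y_{\lambda,t})-\varphi(D^Y_{\lambda,t})\big)J^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
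Suppose that $P$ and $P'$ are self-adjoint, that $L$ is a contraction mapping the
domain of $P'$ into that of $P$, and that $PL\approx LP'$. Then
$\varphi(P)L\approx L\varphi(P')$. Indeed, the functions $\varphi$ with this
property form a closed subalgebra of $C_0(\R)$, and it contains $(x\pm i)^{-1}$
because
\[
(P\pm i)^{-1}L-L(P'\pm i)^{-1}=(P\pm i)^{-1}(LP'-PL)(P'\pm i)^{-1}.
\]
By (D1), and since $f_\lambda=\lambda$ on the support of $1-\beta^2$, we have
\begin{gather*}
D^X_{\lambda,t}J-JD^Y_{\lambda,t}=T^X_{\lambda,t}J-JT^Y_{\lambda,t}=t^{-1}c(d\beta),\\
T^X_{\lambda,t}(1-\beta^2)-(1-\beta^2)D^X_{\lambda,t}
=[D^X_{\lambda,t},1-\beta^2]=-2t^{-1}\beta\,c(d\beta).
\end{gather*}
The right sides have norm $O(1/R)$. The first line gives (i). Write
$\Delta^Z=\varphi(T^Z_{\lambda,t})-\varphi(D^Z_{\lambda,t})$. The second line
gives $\Delta^X(1-\beta^2)\approx0$, and so
$\Delta^X\approx\Delta^XJJ^*\approx J\Delta^YJ^*$.
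\end{proof}

Take $(\lambda,t)=(0,1)$ and $\varphi\in\cS$. Lemmas \ref{lm:exc}(i) and
\ref{lm:cyl}(i) give $\varphi(D_X)\beta^2\approx J\varphi(D_Y)J^*=0$. By
\eqref{eq:member}, it follows that
\begin{equation}\label{eq:roe}
\varphi(D_X)=\lim_{R\to\infty}\varphi(D_X)(1-\beta^2)\in C^*(M;H).
\end{equation}
This recovers the case of Roe's partial vanishing theorem \cite{Roe} that is
needed to define the index.

\begin{definition}\label{def:ind}
The higher index is $\ind(D_M)=[D_X]\in K_0(C^*(M;H))$.
\end{definition}

\section{Main theorem}\label{sec:main}

In this section, we prove Theorem A.

\begin{theorem}\label{thm:main}
We have $\partial(\ind(D_M))=\iota_*(\rho(D_N,h))$ in $K_0(A_{L,0})$, and hence in
$K_{m-1}(C^*_{L,0}(M)^\Gamma)$.
\end{theorem}

\begin{proof}
Let $C$ be the mapping cone of $\ev\colon A_L\to A$, with $i$ and $j$ as in (K3).
We have to show that
\begin{equation}\label{eq:goal}
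i_*\Sigma(\ind(D_M))+j_*\iota_*(\rho(D_N,h))=0\quad\text{in }K_0(C).
\end{equation}

We first represent the left side. We have
$\|(1-\beta)g_t\|^2\le\frac12e^{-tR}$ and $\|\partial_tg_t\|=1/(2t)$. So
\[
W_t=\|\beta g_t\|^{-1}JV_t\colon H_N\to H'
\]
is a uniformly continuous path of isometries with $W_t\approx JV_t$. Each $W_t$
is even, $\Gamma$-equivariant and $\cl_{m-1}$-linear. It also intertwines the
actions of $C_0(M)$, because $p$ collapses the cylinder. Conjugation by $W_t$
therefore induces $\iota_*$. The ranges of $i$ and $j$ are orthogonal, so by (K1)
and (K2) the left side of \eqref{eq:goal} is, for every $R$, the class of
\[
\Psi\colon\cS\to C,\qquad
\Psi(\varphi)=\Big(\big(\varphi(D^X_{\lambda,1})\big)_\lambda,\
\big(W_t\varphi(t^{-1}D_N)W_t^*\big)_t\Big).
\]

Next, restriction to the edges $t=1$ and $\lambda=1$ is a homomorphism
$C_0((-1,1],A_L)\to C$. Applying it to the family of Lemma \ref{lm:family}, we
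obtain
\[
\Phi\colon\cS\to C,\qquad
\Phi(\varphi)=\Big(\big(\varphi(T^X_{\lambda,1})\big)_\lambda,\
\big(\varphi(T^X_{1,t})\big)_t\Big).
\]
The algebra $C_0((-1,1],A_L)$ is contractible, so $[\Phi]=0$.

Finally, we apply Lemma \ref{lm:exc}(ii) on the two edges. Using Lemma
\ref{lm:cyl}(i) on the first, and \eqref{eq:gap} and Lemma \ref{lm:cyl}(ii) on
the second, we get
\begin{align*}
\varphi(T^X_{\lambda,1})&\approx\varphi(D^X_{\lambda,1}),\\
\varphi(T^X_{1,t})&\approx JV_t\,\varphi(t^{-1}D_N)\,V_t^*J^*
\approx W_t\,\varphi(t^{-1}D_N)\,W_t^*
\end{align*}
for $\varphi\in\cS$. Hence $\|\Phi(w)-\Psi(w)\|<1$ when $R$ is large. Lemma
\ref{lm:close} gives $[\Psi]=[\Phi]=0$, which is \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rm:sign}
The sign in the theorem depends on two conventions, the sign of $\partial$ and
the orientation of $N$. We fixed them in (K3), \eqref{eq:eps} and
\eqref{eq:split}. With these choices the zero mode $g_t$ on the line is even.
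This is the normalization in which the boundary of the Dirac class of a half-line
is $+1$, as in \cite{XY}. Reversing one convention changes the sign of one side;
compare \cite{Ly}.
\end{remark}

\begin{remark}
Like \cite[Theorem 4.1]{XY}, the theorem concerns the reduced algebras. Xie and
Yu remark that there is also a version for maximal completions. Our argument uses
only continuous functional calculus and (D1)--(D3), so it applies to any
completion in which these are available. For the maximal case we refer to
\cite{GXY1,GXY2}; we do not develop those foundations here.
\end{remark}

The bordism invariance of the higher rho invariant is the following special case.

\begin{corollary}[\cite{PS,XY}]
If the metric has positive scalar curvature on all of $M$, then
$\iota_*(\rho(D_N,h))=0$.
\end{corollary}

\begin{proof}
After rescaling we have $D_X^2\ge1$. Then $\varphi(D_X)=0$ for all
$\varphi\in\cS$, so $\ind(D_M)=0$.
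\end{proof}

\section{Comparison of definitions}\label{sec:comp}

Definitions \ref{def:rho} and \ref{def:ind} follow \cite{Zei}, whereas \cite{XY}
works with bounded operators and partitions of unity. The equivalence of the two
approaches is known (cf.\ \cite{Zei}). We include a verification, so that Theorem
\ref{thm:main} can be read with either set of definitions.

Let $\chi(x)=\max(-1,\min(x,1))$. Under the standard isomorphism
$K_0(B)\cong KK(\mathbb C,B)$, the class $[T]$ is that of the Kasparov cycle
$F=\chi(T)$ \cite{Tr}. In the complex case, removing the Clifford action by Morita
equivalence turns this into the usual index idempotent of $F$ in even degrees,
and into the unitary $e^{\pi i(F+1)}$ in odd degrees. These are the formulas used
in \cite{XY}. The class of a cycle does not change when an element of $B$ is
added to $F$.

\begin{proposition}
The classes $\rho(D_N,h)$ and $\ind(D_M)$ agree with those defined in \cite{XY}.
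\end{proposition}

\begin{proof}
\textbf{The rho invariant.} Let $F=D_N|D_N|^{-1}=\chi(D_N)$. After a shift of the
parameter by $1$, the invariant of \cite{XY} is the class over $C^*_{L,0}(N;H_N)$
of a path $F(t)$, obtained by cutting $F$ down with finer and finer partitions of
unity. This path is bounded and uniformly continuous, its propagation tends to
$0$, and it satisfies $F(1)=F$ and $F(t)-F\in C^*(N;H_N)$.

By convolution, choose functions $\chi_n$ with compactly supported Fourier
transforms such that $\chi_n-\chi\to0$ in $C_0(\R)$. By (D2), the path
$F(t)-\chi_n(t^{-1}D_N)$ belongs to $C^*_L(N;H_N)$. So does its limit
$F(t)-\chi(t^{-1}D_N)$, which vanishes at $t=1$. Thus the two cycles differ by an
element of $C^*_{L,0}(N;H_N)$.

\textbf{The index.} Write $D=D_X$. Let $\mathcal J\subset C^*(M;H)$ be the closure
of the operators that are supported, on both sides, in some set $\{r\le s\}$.
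Choose a smooth invariant function $v\ge0$ on $X$, vanishing for large $r$, such
that $v+\kappa/4$ has a positive lower bound. The index of \cite{XY} is the class
over $\mathcal J$ of $F=D(D^2+v)^{-1/2}$, represented there by small
perturbations supported in some $\{r\le s\}$, and transported to $M$ by $p$. For
our module structure on $H$, this transport is induced by the inclusion
$\mathcal J\subset C^*(M;H)$. So it suffices to show that
$F-\chi(D)\in\mathcal J$.

Put $k=1-\chi^2\in\cS$. Then $\chi(x)=x(x^2+k(x))^{-1/2}$, and therefore
\[
F-\chi(D)=\frac2\pi\int_0^\infty
D(D^2+v+s^2)^{-1}\cdot(k(D)-v)(D^2+k(D)+s^2)^{-1}\,ds.
\]
The integrand is norm continuous, and its norm is $O(s^{-3})$ as $s\to\infty$.
The factor after the dot lies in $\mathcal J$, by \eqref{eq:roe} and (D2). The
factor before the dot equals
\[
D(D^2+1)^{-1}\big(1+(v+s^2-1)(D^2+1)^{-1}\big)^{-1},
\]
which is a multiplier of $\mathcal J$ by (D2). Hence the integral lies in
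$\mathcal J$.
\end{proof}

Both operators $F$ in this proof are unchanged when the metric is multiplied by a
constant and $v$ is rescaled accordingly. This justifies the normalization
$\kappa\ge4$ made in Section \ref{sec:pre}.

\end{document}
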